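\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tJ}{t_{\mathrm J}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\title{Random Coverings of High-Dimensional Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number $N$ of independent random caps of radius $r$ needed to cover the sphere $\Sp^d$. In a fixed dimension, the limit law of $N$ is a classical result of Hall and Janson. Here the dimension may grow at any rate. We assume only that the measure $v$ of a cap tends to zero and that $r$ stays bounded away from $\pi/2$. We first prove that the covering density $vN$, after centering and with no rescaling, converges to the standard Gumbel law. In particular, for caps of a fixed radius the density is about $\frac12 d\log d$, while its fluctuations are of order one. Next, we show that the centering has a phase transition: Janson's formula is valid if and only if $d=o(\sqrt{\log(1/v)})$. The proofs are based on the local maxima of the distance function. In high dimension only a vanishing fraction of these are the highest in their neighborhood, and we show that this fraction varies slowly without computing it.
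\end{abstract}

\tableofcontents

\section{Introduction}

Random covering is among the oldest topics in geometric probability. Place caps of radius $r$ on the unit sphere $\Sp^d\subset\R^{d+1}$, one at a time, with independent uniform centers. Let $v$ be the normalized measure of one cap, and let $N$ be the number of caps at the moment the sphere becomes covered. For fixed $d$ and $r\to0$, the behavior of the covering density $vN$ can be summarized in three statements.
\begin{enumerate}
\item There is a sharp threshold with a bounded window \cite{FN}:
\begin{equation}\label{eq:FN}
vN=\log(1/v)+d\log\log(1/v)+O_{\Pb}(1).
\end{equation}
\item Inside the window the limit is the Gumbel law \cite{Hall,Janson}. For a deterministic $t_*$ and all $s\in\R$,
\begin{equation}\label{eq:gumbel}
\Pb(vN\le t_*+s)\to \exp(-e^{-s}).
\end{equation}
\item The centering is given by a first moment. Set
\begin{equation}\label{eq:J}
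J(t):=\frac{2}{d!}\left(\frac{t\,\sin^{d-1}r}{2v}\right)^{d}e^{-t}.
\end{equation}
Asymptotically, this is the expected number of uncovered local maxima of the distance to the centers, when the caps have density $t$. One may take $t_*=\tJ$, the largest solution of $J(t)=1$.
\end{enumerate}
For fixed $d$, solving $J(t)=1$ gives Janson's formula in its usual form,
\[
\tJ=\log\tfrac1v+d\log\log\tfrac1v+\log\alpha_d+o(1),\qquad
\alpha_d=\frac1{d!}\left(\frac{\sqrt\pi\,\Gamma(\frac d2+1)}{\Gamma(\frac{d+1}2)}\right)^{d-1}.
\]

In discrete geometry and coding theory the relevant limit is the opposite one: $r$ is fixed and $d\to\infty$. Random caps are the source of the economical coverings of Rogers \cite{Rogers}, and of Dumer's coverings of density $(\frac12+o(1))d\log d$ \cite{Dumer}. The distribution of $N$ is much less understood in this regime. For hemispheres, Wendel's formula \cite{Wendel} shows that $N$ has Gaussian fluctuations of order $\sqrt d$. For larger caps, B\"urgisser, Cucker and Lotz \cite{BCL} found an exact formula for the probability of non-coverage, and for smaller caps they obtained an upper bound. To the best of our knowledge, for a fixed $r<\pi/2$ neither a limit law nor the order of the fluctuations was known.

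In this paper we determine which of these statements survive when $d$ grows. The bounded window and the Gumbel law \eqref{eq:gumbel} hold for every rate of growth. The third statement holds exactly when $d^2=o(\log(1/v))$.

In a fixed dimension, each of the last holes contains a single local maximum, and counting holes reduces to an explicit integral. Beyond $d\approx\sqrt{\log(1/v)}$ this is no longer so, and almost every local maximum has a higher point close by. The expected number of local maxima that are highest in their neighborhood is then $J(t)$ times the probability of a rare event, for which we have no formula. Our key observation is that the Gumbel law only requires this probability to vary slowly in $t$. Its logarithmic derivative counts pivotal caps. Spherical isoperimetry shows that a fixed fraction of the pivotal caps are centered in a thin shell, and an entropy inequality bounds their number there.

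\paragraph{Other related work.} The fixed-dimensional theory has been extended to domains with boundary \cite{Penrose}. Bobrowski \cite{Bob} derived \eqref{eq:gumbel} on the torus from the critical points of the distance function (see also \cite{BSY}), and the expected numbers of critical points on the sphere were studied in \cite{EN}. Coverage is equivalent to the convex hull of the centers containing the ball of radius $\cos r$, and facet heights of such polytopes in growing dimension are studied in \cite{BO}. Caps with $\pi/2-r$ of order $d^{-1/2}$ give the negative perceptron \cite{MZZ}, which lies outside our assumptions. Representing a cluster by its highest point is a standard device in extreme value theory \cite{Aldous}.

\paragraph{Organization.} Section \ref{sec:prelim} introduces the main objects, and Section \ref{sec:results} states the results. Sections \ref{sec:coarse}--\ref{sec:limit} prove the Gumbel law, and Section \ref{sec:center} proves the phase transition for the centering. Section \ref{sec:conc} lists open problems. Routine calculations appear in the appendix.

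\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Fix $r_0<\pi/2$. All limits are taken along an arbitrary sequence of pairs $(d,r)$ with
\begin{equation}\label{eq:ass}
d\ge2,\qquad 0<r\le r_0,\qquad R:=\sqrt d/r\to\infty .
\end{equation}
Constants $c,C>0$ depend only on $r_0$ and may change from line to line. Inequalities are claimed for large $R$.

We write $B(y,\rho)$ for the closed cap of geodesic radius $\rho$, and $|\cdot|$ for the uniform probability measure on $\Sp^d$. Set $v(\rho)=|B(y,\rho)|$ and $v=v(r)$. The natural unit of length is $1/R$. We define
\[
\lambda=\log R,\qquad L=d\lambda,\qquad \Delta=d\log\lambda,\qquad \epsilon=\lambda^{-1/2},
\qquad \delta=\delta_0/R,\qquad \theta=R^{-1/3},
\]
where $\delta_0\in(0,\frac14]$ is an absolute constant chosen in Lemma \ref{lem:shell}. Here $L$ will be the first-order threshold and $\Delta$ the error in our coarse estimates. Note that $\Delta\to\infty$ and $\Delta=o(\epsilon L)$. Finally, define $r_+$ by $v(r_+)=(1+\epsilon)v$, and set
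\[
I=\big[(1-\epsilon/2)L,\ (1+\epsilon/2)L\big].
\]

\subsection{Spherical caps}

The next two lemmas are proved in Appendix \ref{app:caps}.

\begin{lem}\label{lem:caps}
The following statements hold.
\begin{enumerate}
\item[(a)] We have $v'(\rho)/v(\rho)\le d/\rho$ on $(0,\pi)$, and $v'(\rho)/v(\rho)\ge d\cot\rho$ on $(0,\pi/2)$. Thus $v(\rho)/\rho^d$ decreases, $v(\rho)/\sin^d\rho$ increases on $(0,\pi/2)$, and $r_+-r\le C\epsilon r/d$.
\item[(b)] For $\rho\in[r,r_+]$ we have $|B(y,\rho)\setminus B(y',\rho)|\le 2vR\dist(y,y')$.
\item[(c)] We have $|B(y,r_+)\cap B(y',r_+)|\le(1+\epsilon)v\exp(-cR^2\dist(y,y')^2)$.
\item[(d)] For $b\le a$, any subset of a cap of radius $a$ is covered by at most $(3a/b)^d$ caps of radius $b$ centered in the subset.
\end{enumerate}
\end{lem}

By (a), $(r/\pi)^d\le v\le\sin^dr\le r^2(\sin r_0)^{d-2}$. Hence the condition $R\to\infty$ is equivalent to $v\to0$, and
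\begin{equation}\label{eq:v}
vL\to0,\qquad \log(1/v)\asymp d\,\big(1+\log_+(1/r)\big).
\end{equation}

Fix a pole $x\in\Sp^d$. For $u$ in the unit sphere $\Sp^{d-1}$ of $x^\perp$, write $z(\sigma,u)=x\cos\sigma+u\sin\sigma$. By the law of cosines,
\begin{equation}\label{eq:phi}
\dist\big(z(\sigma,u),z(a,w)\big)\le\rho
\quad\Longleftrightarrow\quad
\ip uw\ge\phi_a(\sigma):=\frac{\cos\rho-\cos a\cos\sigma}{\sin a\,\sin\sigma}.
\end{equation}

\begin{lem}\label{lem:phi}
Let $\rho\in[r,r_+]$ and $0<a\le\delta$. Then $\phi_a(\rho)=\cot\rho\,\tan(a/2)$. In addition, $\phi_a'\ge1/(4a)$ on $[\rho,\pi)$, and $\phi_a'\le2/a$ on $[\rho,\pi/2]$.
\end{lem}

\subsection{The Poisson process}

For $t>0$, let $\cP$ be a Poisson process of centers on $\Sp^d$ with intensity $n=t/v$. Each point of the sphere lies in $t$ caps on average.

We will use the following facts \cite[Chapters 4 and 19]{LP}. Let $\eta$ be a Poisson process of intensity $n$ on $Z\subset\Sp^d$, and let $A$ be an increasing event. On $A^c$, define the pivotal set $\Pi=\{z\in Z:\eta\cup\{z\}\in A\}$, and on $A$ set $\Pi=\emptyset$. For measurable $\Sigma\subset Z$, let $\eta(\Sigma)$ be the number of points in $\Sigma$. The Margulis--Russo formula and the Mecke formula give, respectively,
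\begin{equation}\label{eq:russo}
\frac{d}{dn}\Pb(A)=\E|\Pi|,\qquad
n\,\E|\Pi\cap\Sigma|=\E\big[\one_A\,(\eta(\Sigma)-n|\Sigma|)\big].
\end{equation}
Also, for any event $A$, random variable $X$ and $s>0$, Jensen's inequality gives
\begin{equation}\label{eq:entropy}
\E[X\mid A]\le \frac1s\left(\log\frac1{\Pb(A)}+\log\E e^{sX}\right).
\end{equation}

\subsection{Critical points of the distance function}\label{sec:crit}

Let $D(y)=\dist(y,\cP)$ and $M=\max D$, so that the caps of radius $\rho$ cover $\Sp^d$ if and only if $M\le\rho$. We call $y$ \emph{critical} if it has exactly $d+1$ nearest centers, and the unit tangent vectors $u_0,\dots,u_d$ pointing to them contain $0$ in their convex hull.

Almost surely, every local maximum $y$ with $D(y)<\pi/2$ is critical. Indeed, suppose its nearest centers were all orthogonal to a unit vector $e$, which we may choose with $\ip ey\ge0$. Moving to $(y+se)/\|y+se\|$ for small $s>0$ would increase $D$. So there are at least $d+1$ nearest centers, and by general position exactly $d+1$. The convex hull condition is the first-order condition for a maximum. Distinct sets of $d+1$ centers almost surely have distinct circumradii, so on $\{M<\pi/2\}$ the global maximizer is unique.

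Let $k(t)$ be the expected number of critical points with $D\in(r,r_+]$. Define a law $\Q=\Q_t$ on configurations in which the pole $x$ is critical, as follows.
\begin{enumerate}
\item Choose $\rho\in(r,r_+]$ with density proportional to $v'(\rho)^{d+1}e^{-nv(\rho)}$.
\item Independently, choose $u_0,\dots,u_d\in\Sp^{d-1}$ with density proportional to
\begin{equation}\label{eq:dirs}
\one\{0\in\conv(u_0,\dots,u_d)\}\,|\det(u_1,\dots,u_d)|.
\end{equation}
\item Take as centers the points $z(\rho,u_0),\dots,z(\rho,u_d)$, together with a Poisson process $\eta$ of intensity $n$ on $\Sp^d\setminus B(x,\rho)$.
\end{enumerate}

The next lemma is a Blaschke--Petkantschin calculation of the kind used in \cite{EN,Bob}. It is proved in Appendix \ref{app:bp}.

\begin{lem}\label{lem:palm}
For every rotation invariant measurable function $h\ge0$,
\[
\E\sum_{\substack{y\ \mathrm{critical}\\ D(y)\in(r,r_+]}}h(y,\cP)=k(t)\,\E_{\Q}\,h(x,\cdot).
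\]
Uniformly in $t\in I$, we have $k(t)=(1+o(1))J(t)$ and $\log J(t)=L-t+O(\Delta)$.
\end{lem}

\section{Outline of the results}\label{sec:results}

Our first theorem is the limit law. We assume \eqref{eq:ass} throughout.

\begin{thm}\label{thm:gumbel}
There exist deterministic numbers $t_*=d\log R+O(d\log\log R)$ such that for all $s\in\R$,
\[
\Pb(vN\le t_*+s)\to\exp(-e^{-s}).
\]
\end{thm}

For a fixed $r<\pi/2$ and $d\to\infty$ we get $t_*=(\frac12+o(1))d\log d$, and the window still has width of order one. Our second theorem compares $t_*$ with the first-moment prediction.

\begin{thm}\label{thm:center}
Let $\tJ$ be the largest solution of $J(t)=1$.
\begin{enumerate}
\item If $d^2/\log(1/v)\to0$, then $\tJ-t_*\to0$.
\item If $\liminf d^2/\log(1/v)>0$, then $\liminf(\tJ-t_*)>0$.
\item If $d^2/\log(1/v)\to\infty$, then $\tJ-t_*\to\infty$.
\end{enumerate}
Consequently, $vN-\tJ$ converges to the standard Gumbel law if and only if $d^2=o(\log(1/v))$.
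\end{thm}

To prove these theorems we single out the critical points that dominate their neighborhood.

\begin{defn}
A point $y$ is a \emph{peak} if $D(y)\in(r,r_+]$ and $D\le D(y)$ on $B(y,\delta)$. We denote the expected number of peaks by $m(t)$.
\end{defn}

Under $\Q_t$, let $A$ be the event that $x$ is a peak, i.e.\ that the caps of radius $\rho$ cover $B(x,\delta)$. This event is increasing in $\eta$, and by Lemma \ref{lem:palm},
\begin{equation}\label{eq:m}
m(t)=k(t)\,\Q_t(A).
\end{equation}
We first show that $A$ is not too rare.

\begin{prop}\label{prop:coarse}
For $t\in I$ we have $\frac14e^{L-t}\le m(t)\le e^{L-t+C\Delta}$ and $\Q_t(A)\ge e^{-C\Delta}$.
\end{prop}

This locates the solution of $m(t)=1$ only up to an error of order $\Delta$. The main step upgrades it to a pointwise statement about the derivative.

\begin{prop}\label{prop:slope}
Uniformly in $t\in I$, we have $m'(t)/m(t)\to-1$.
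\end{prop}

Next, we show that the peaks determine the coverage probability.

\begin{prop}\label{prop:void}
If $t\in I$ and $m(t)=O(1)$, then $\Pb(M\le r)=e^{-m(t)}+o(1)$.
\end{prop}

Theorem \ref{thm:gumbel} follows from these three propositions. For Theorem \ref{thm:center} we need to know when a typical critical point is a peak.

\begin{prop}\label{prop:stable}
Let $t\in I$. If $t/d^2\to\infty$, then $\Q_t(A)\to1$. If $t=O(d^2)$, then $\limsup\Q_t(A)<1$. If $t/d^2\to0$, then $\Q_t(A)\to0$.
\end{prop}

\section{Coarse estimates for the number of peaks}\label{sec:coarse}

The goal of this section is to prove Proposition \ref{prop:coarse}. We start with a covering bound, based on the asymmetric double sampling argument of \cite{KPW}.

\begin{lem}\label{lem:net}
Let $t\in I$, $\rho\in[r,r_+]$ and $a\ge1/R$. Let $Y\subset B(x,a)$ be closed, and let $Z\subset\Sp^d$ satisfy $n|B(y,\rho)\cap Z|\ge\mu$ for all $y\in Y$. Then the probability that the caps of radius $\rho$ centered at $\cP\cap Z$ fail to cover $Y$ is at most
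\[
(aR)^d\,e^{-\mu+C\Delta}.
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:caps}(d), $Y$ is covered by at most $(3aR\lambda)^d$ caps of radius $1/(R\lambda)$ centered in $Y$. Fix one of them, with center $y_0$, and set $Z_0=B(y_0,\rho)\cap Z$. Then $\mu\le n|Z_0|\le2t$. By Lemma \ref{lem:caps}(b), every $y$ in this small cap satisfies
\[
n|B(y,\rho)\cap Z_0|\ge\mu':=\mu-2t/\lambda .
\]
Since $t/\lambda\le2d$, we may assume that $\mu'>0$.

Let $\cP'$ be an independent Poisson process of intensity $\lambda n$. If some such $y$ is uncovered, then with conditional probability at least $1/2$ the set $B(y,\rho)\cap Z_0$ contains at least $\lfloor\lambda\mu'\rfloor$ points of $\cP'$, and none of $\cP$.

Now condition on $(\cP\cup\cP')\cap Z_0$, and let $H$ be its size. Caps are traces of half-spaces of $\R^{d+1}$, so by Sauer's lemma they cut out at most $\sum_{i\le d+2}\binom Hi$ subsets. The expectation of this sum is $\sum_{i\le d+2}(\E H)^i/i!\le e^{C\Delta}$, because $\E H\le Cd\lambda^2$. A given subset of size at least $\lfloor\lambda\mu'\rfloor$ avoids $\cP$ with probability at most
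\[
\Big(\frac\lambda{1+\lambda}\Big)^{\lambda\mu'-1}\le2e^{-\mu'+\mu'/\lambda}\le e^{-\mu+Cd}.
\]
A union bound over the subsets and the small caps completes the proof.
\end{proof}

Taking $Y=Z=\Sp^d$ and $\rho=r_+$, and using $(1+\epsilon)t\ge(1+\epsilon/4)L$, we obtain
\begin{equation}\label{eq:rplus}
\Pb(M>r_+)\le e^{-\epsilon L/4+C\Delta}\to0,\qquad t\in I.
\end{equation}
The next lemma shows that a hole is surrounded by a wide covered annulus.

\begin{lem}\label{lem:annulus}
Let $t\in I$. With probability at least $1-e^{-cL}$, the caps of radius $r$ centered at $\cP\setminus B(x,r_+)$ cover $\{y:\delta/2\le\dist(x,y)\le\theta\}$.
\end{lem}

\begin{proof}
If $\dist(x,y)=\ell/R$, then by Lemma \ref{lem:caps}(c),
\[
n|B(y,r)\setminus B(x,r_+)|\ge t\big(1-(1+\epsilon)e^{-c\ell^2}\big).
\]
This is at least $cL$ for $\ell\ge\delta_0/2$, and at least $0.8L$ for $\ell\ge\ell_0$, where $\ell_0\ge1$ is a large constant. Apply Lemma \ref{lem:net} separately to $\delta_0/2\le\ell\le\ell_0$ and to $\ell_0\le\ell\le R^{2/3}$. The failure probability is at most $\ell_0^d\,e^{-cL+C\Delta}+e^{2L/3-0.8L+C\Delta}$.
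\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coarse}]
The event $\{D(x)>r\}$ has probability $e^{-t}$, and is independent of the event in Lemma \ref{lem:annulus}. By Lemma \ref{lem:net}, the probability that $D>r_+$ somewhere in $B(x,\delta)$ is at most $e^{-(1+\epsilon)t+C\Delta}=o(e^{-t})$. Hence, with probability at least $e^{-t}/4$, the maximum of $D$ on $B(x,\delta/2)$ lies in $(r,r_+]$, while $D\le r$ on the annulus. In that case the maximizer is a peak.

By rotation invariance, $m(t)\,v(\delta/2)\ge e^{-t}/4$. Since $v(\delta/2)\le R^{-d}=e^{-L}$, this is the lower bound on $m(t)$. The other two bounds follow from \eqref{eq:m} and Lemma \ref{lem:palm}.
\end{proof}

\section{The decay rate of the number of peaks}\label{sec:slope}

In this section we prove Proposition \ref{prop:slope}. Any center within distance $\rho+\delta$ of $x$ can affect the event $A$, and the expected number of such centers exceeds $t$ by a factor exponential in $\sqrt d$. This is too many for a direct use of \eqref{eq:entropy}. We therefore reduce to the shell
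\[
\Sigma:=B(x,\rho+r/d)\setminus B(x,\rho),
\]
which by Lemma \ref{lem:caps}(a) satisfies $n|\Sigma|\le(e-1)nv(\rho)\le4t$.

\subsection{Geometric ingredient: the location of pivotal caps}

\begin{lem}\label{lem:shell}
If $\delta_0$ is a small enough absolute constant, then the following holds. Let $\rho\in[r,r_+]$, let $U\subset B(x,\delta)\setminus\{x\}$ be nonempty, and set
\[
\Pi=\Big(\bigcap_{y\in U}B(y,\rho)\Big)\setminus B(x,\rho).
\]
Then $|\Pi|\le2|\Pi\cap\Sigma|$.
\end{lem}

Note that the bound is relative, so it remains useful however small $\Pi$ is.

\begin{proof}
Let $\nu$ be the uniform probability measure on $\Sp^{d-1}$. The measure of a cap in $\Sp^{d-1}$ is a log-concave function of its radius. Its logarithmic derivative at $\pi/2$ is at least $c_1\sqrt d$, with $c_1>0$ absolute. L\'evy's isoperimetric inequality therefore gives, for a closed set $K$ and its $s$-neighborhood $K^{s}$,
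\begin{equation}\label{eq:levy}
\nu(K^s)\le\tfrac12\quad\Longrightarrow\quad\nu(K^s)\ge e^{c_1\sqrt d\,s}\,\nu(K).
\end{equation}

For $\sigma>\rho$ let $K_\sigma=\{u:z(\sigma,u)\in\Pi\}$. By \eqref{eq:phi},
\[
K_\sigma=\{u:\ip uw\ge\phi_a(\sigma)\ \text{ for all } z(a,w)\in U\}.
\]
Since $U\ne\emptyset$ and $\phi_a(\sigma)>0$, we have $\nu(K_\sigma)\le\frac12$. Set $h=r/d$. By Lemma \ref{lem:phi},
\[
\phi_a(\sigma+h)-\phi_a(\sigma)\ge\frac h{4\delta}=\frac1{4\delta_0\sqrt d}=:s .
\]
Hence $K_\sigma$ contains the $s$-neighborhood of $K_{\sigma+h}$. Choosing $\delta_0\le c_1/8$, we get from \eqref{eq:levy} that $\nu(K_{\sigma+h})\le e^{-2}\nu(K_\sigma)$.

On the other hand, $v'(\sigma+h)\le(1+h/\sigma)^{d-1}v'(\sigma)\le e\,v'(\sigma)$. Thus $f(\sigma):=v'(\sigma)\nu(K_\sigma)$ satisfies $f(\sigma+h)\le f(\sigma)/e$. Since $|\Pi|=\int_\rho^\pi f$ and $|\Pi\cap\Sigma|=\int_\rho^{\rho+h}f$, summing a geometric series completes the proof.
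\end{proof}

\subsection{The logarithmic derivative}

\begin{proof}[Proof of Proposition \ref{prop:slope}]
Let $G_t(\rho,\mathbf u)$ be the probability of $A$ given $\rho$ and $\mathbf u=(u_0,\dots,u_d)$. By \eqref{eq:m} and \eqref{eq:k}, $m(t)$ is the integral of
\[
t^{d+1}e^{-t\,v(\rho)/v}\,G_t(\rho,\mathbf u)
\]
against a finite measure that does not depend on $t$. Differentiating,
\begin{equation}\label{eq:logder}
\frac{m'(t)}{m(t)}=\frac{d+1}t-\E_{\Q}\Big[\frac{v(\rho)}v\,\Big|\,A\Big]+\frac{\E_{\Q}[\partial_tG_t]}{\Q(A)}.
\end{equation}
The first term is $O(1/\lambda)$, and the conditional expectation lies in $[1,1+\epsilon]$. It remains to show that the last term tends to zero.

On $A^c$, let $U$ be the set of points of $B(x,\delta)$ not covered by the caps of radius $\rho$. It is nonempty and does not contain $x$. The pivotal set is exactly the set $\Pi$ of Lemma \ref{lem:shell}. Combining that lemma with \eqref{eq:russo},
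\[
0\le t\,\E_{\Q}[\partial_tG_t]=n\,\E_{\Q}|\Pi|\le2n\,\E_{\Q}|\Pi\cap\Sigma|=2\,\E_{\Q}[\one_AX],
\qquad X:=\eta(\Sigma)-n|\Sigma|.
\]
Given $\rho$, the variable $X$ is a centered Poisson variable with variance at most $4t$. So $\log\E_{\Q}e^{sX}\le4ts^2$ for $0<s\le1$. Now use \eqref{eq:entropy} and Proposition \ref{prop:coarse} with $s=\sqrt{\Delta/t}$:
\[
0\le\frac{\E_{\Q}[\partial_tG_t]}{\Q(A)}\le\frac2t\,\E_{\Q}[X\mid A]\le\frac2t\Big(\frac{C\Delta}s+4ts\Big)\le C\sqrt{\frac{\log\lambda}{\lambda}}\to0. \qedhere
\]
\end{proof}

\section{The limiting distribution}\label{sec:limit}

When $r$ is fixed the model has no short range of dependence. We replace spatial independence by rotation invariance: a cap centered at distance about $r$ from $x$, in a random direction, is very unlikely to cover a prescribed point far from $x$.

\subsection{Decoupling a peak from the rest of the sphere}

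Let $F(\rho)=\Pb(M\le\rho)$. Under $\Q$, let $A^*\subset A$ be the event that the caps of radius $\rho$ cover the entire sphere.

\begin{lem}\label{lem:decouple}
Uniformly in $t\in I$ and $s\in[r,r_+]$,
\[
\Q(A^*,\ \rho>s\mid A)=\E_{\Q}\big[F(\rho)\one\{\rho>s\}\,\big|\,A\big]+o(1).
\]
\end{lem}

\begin{proof}
Set $B_0=B(x,r_++\delta)$ and $\Omega=\{y:\dist(x,y)\ge\theta\}$. By Lemma \ref{lem:caps}(a), $n|B_0|\le2te^{\sqrt d}$.

Let $y=z(a,w)\in\Omega$ and $\sigma\in[r,r_++\delta]$. If $z(\sigma,u)\in B(y,r_+)$, then
\[
\sin a\sin\sigma\,\ip uw\ge\cos\sigma\,(1-\cos a)-(\cos r-\cos r_+)\ge ca^2-CR^{-2}.
\]
Since $a\ge\theta\gg1/R$ and $\sigma\le3r$, this forces $\ip uw\ge c\theta/r$. For a uniform $u$, this has probability at most $e^{-cd\theta^2/r^2}=e^{-cR^{4/3}}$. Similarly, $n|B(x,r)\cap B(y,r_+)|\le2te^{-cR^{4/3}}$ by Lemma \ref{lem:caps}(c). Because $\sqrt d\le2R$ and $t\le8R^2\log R$, we have
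\begin{equation}\label{eq:far}
te^{\sqrt d}\,e^{-cR^{4/3}}\to0.
\end{equation}

Let $\eta_0$ denote the centers outside $B_0$, and let $F_0(\rho)$ be the probability that their caps of radius $\rho$ cover $\Omega$. We compare both sides of the lemma with $F_0$.

\smallskip\noindent\underline{Part I -- the unconditioned process.}
Let $\rho\in[r,r_+]$. If $\cP$ covers $\Omega$ but not $\Sp^d$, then either $M>r_+$, or the unique maximizer of $D$ lies in $B(x,\theta)$. By \eqref{eq:rplus} and rotation invariance, this has probability at most $o(1)+v(\theta)=o(1)$.

If $\eta_0$ does not cover $\Omega$, choose an uncovered $y\in\Omega$ as a measurable function of $\eta_0$. The centers in $B_0$ are independent of $y$. By \eqref{eq:far}, the expected number of them in $B(y,r_+)$ is $o(1)$. Therefore $F(\rho)=F_0(\rho)+o(1)$ uniformly.

\smallskip\noindent\underline{Part II -- the process seen from a peak.}
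Under $\Q$, let $\xi$ be the set of centers in $B_0$. The event $A$ depends only on $(\rho,\xi)$. Thus, given $A$, the process $\eta_0$ is still Poisson and independent of $(\rho,\xi)$, and the law of $(\rho,\xi)$ is invariant under rotations fixing $x$. By \eqref{eq:entropy} with $s=1$ and Proposition \ref{prop:coarse},
\[
\E_{\Q}[\#\xi\mid A]\le d+1+C\Delta+(e-1)n|B_0|\le Cte^{\sqrt d}.
\]
All points of $\xi$ are at distance at least $r$ from $x$. Choose $y$ as in Part I, now as a function of $(\eta_0,\rho)$. By rotation invariance and \eqref{eq:far}, the conditional probability that $\eta_0\cup\xi$ covers $\Omega$ while $\eta_0$ does not is $o(1)$.

On $A$ the cap $B(x,\delta)$ is covered. The annulus of Lemma \ref{lem:annulus} fails to be covered with conditional probability at most $e^{-cL}/\Q(A)=o(1)$. Hence, given $A$, the event $A^*$ differs from $\{\eta_0\text{ covers }\Omega\}$ by an event of probability $o(1)$. Given $\rho$ as well, the latter event has probability $F_0(\rho)$, and Part I completes the proof.
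\end{proof}

\subsection{Limiting probabilities}

\begin{proof}[Proof of Proposition \ref{prop:void}]
Let $\mu=m(t)\,\Q(\rho\in\cdot\mid A)$. This is an atomless measure on $(r,r_+]$ with total mass $m(t)$. The global maximizer is unique and critical, so Lemmas \ref{lem:palm} and \ref{lem:decouple} give
\[
F(r_+)-F(s)=m(t)\,\Q(A^*,\ \rho>s\mid A)=\int_{(s,r_+]}F\,d\mu+o(1),
\]
uniformly in $s\in[r,r_+]$. By \eqref{eq:rplus} we may replace $F(r_+)$ with $1$. The function $\tilde F(s)=\exp(-\mu((s,r_+]))$ solves $1-\tilde F(s)=\int_{(s,r_+]}\tilde F\,d\mu$ exactly. Gronwall's inequality now gives $|F(r)-\tilde F(r)|\le o(1)\,e^{m(t)}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gumbel}]
By Proposition \ref{prop:coarse} and continuity, there is $t_*=L+O(\Delta)$ with $m(t_*)=1$. For fixed $s$ we have $t_*+s\in I$, and Proposition \ref{prop:slope} gives $m(t_*+s)\to e^{-s}$. By Proposition \ref{prop:void}, the Poisson caps of density $t_*+s$ cover the sphere with probability tending to $\exp(-e^{-s})$.

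Finally, $v\cdot\#\cP$ has mean $t$ and variance $vt$, which tends to zero by \eqref{eq:v}. Coverage is monotone and the limit is continuous in $s$, so the same limit holds for $\Pb(vN\le t_*+s)$.
\end{proof}

\section{The phase transition for the centering}\label{sec:center}

Whether a critical point is a peak depends on how close it is to the facets of its simplex. The nearest facet was used in \cite{Bob} to pair critical points in a fixed dimension. Escaping through it is also analogous to opening the weakest contact of a jammed packing \cite{Wyart}. We will see that in dimension $d$ this facet is at relative distance about $d^{-5/2}$.

\subsection{Geometric ingredient: the polar simplex}

Let $u_0,\dots,u_d$ have the law \eqref{eq:dirs}, and define
\[
P=\{p\in\R^d:\ip{u_j}p\le1,\ 0\le j\le d\}.
\]
This is a simplex containing $0$. Let $p_i$ be the vertex with $\ip{u_j}{p_i}=1$ for all $j\ne i$. Then $1/\|p_i\|$ is the distance from $0$ to the hyperplane of the $i$-th facet of $\conv(u_0,\dots,u_d)$.

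\begin{lem}\label{lem:polar}
The directions can be constructed together with random variables $\gamma_j,\ell_j,\chi_i$ so that
\[
\|p_i-p_0\|=Z\,Y_i,\qquad Z=\sum_{j=0}^d\ell_j|\gamma_j|,\qquad Y_i=\frac{(\gamma_0^{-2}+\gamma_i^{-2})^{1/2}}{\chi_i},\qquad1\le i\le d.
\]
Here $\gamma_0,\dots,\gamma_d$ are independent, $\gamma_0$ has density $\frac12|s|e^{-s^2/2}$, and the others are standard normal. Each $\ell_j$ has a chi distribution with $d$ or $d+1$ degrees of freedom. Given $\gamma=(\gamma_0,\dots,\gamma_d)$, each $\chi_i$ has a chi distribution with $3$ degrees of freedom.
\end{lem}

\begin{proof}
Let $G$ be a $d\times(d+1)$ matrix with columns $g_0,\dots,g_d$, whose law is the standard Gaussian law reweighted by $|\det(g_1,\dots,g_d)|$. The lengths $\ell_j=\|g_j\|$ have the stated laws, and the directions $g_j/\ell_j$ have density proportional to the determinant in \eqref{eq:dirs}. Let $\beta$ be a unit vector in $\ker G$ with a uniform sign, and set $u_j=\mathrm{sign}(\beta_j)\,g_j/\ell_j$. Exactly two choices of signs put $0$ in the convex hull, so $(u_j)$ has the law \eqref{eq:dirs}.

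Let $B$ be the matrix of $G$ restricted to $\beta^\perp$, in an orthonormal basis chosen as a function of $\beta$. Under the Gaussian law, $\beta$ is uniform and $B$ is independent of it, with density proportional to $|\det B|e^{-\|B\|^2/2}$. This is the linear Blaschke--Petkantschin formula \cite[Theorem 7.2.1]{SW}. Our weight equals $|\beta_0||\det B|$. After reweighting, $\beta$ and $B$ therefore remain independent, with densities proportional to $|\beta_0|$ and $|\det B|^2e^{-\|B\|^2/2}$. In particular we may write $\beta=\gamma/\|\gamma\|$, with $\gamma$ as stated and independent of $B$.

We have $\sum_j\ell_j|\gamma_j|u_j=0$. Taking the inner product with $p_i$ gives $\ip{u_i}{p_i}=1-Z/(\ell_i|\gamma_i|)$. Hence
\[
G^{T}(p_i-p_0)=Z\,(e_0/\gamma_0-e_i/\gamma_i).
\]
The direction of the right-hand side depends only on $\gamma$, and we take it as the first basis vector of $\beta^\perp$. Then $\|p_i-p_0\|=ZY_i$, where $\chi_i$ is the distance from the first column of $B$ to the span of the others. Since $|\det B|$ is $\chi_i$ times a function of the other columns, $\chi_i$ has density proportional to $s^2e^{-s^2/2}$.
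\end{proof}

We record two consequences. The first follows from Cauchy--Schwarz. The second holds because the $\gamma_j$ have bounded densities and $\E\chi_i^{-1}<\infty$:
\begin{equation}\label{eq:tails}
\E Z\le Cd^{3/2},\qquad \Pb(Y_i>y)\le C/y\quad(y>0).
\end{equation}

\subsection{Critical points that are not peaks}

\begin{proof}[Proof of Proposition \ref{prop:stable} -- Part I ($t=O(d^2)$)]
In this case $d\to\infty$. With probability tending to one, all $\ell_j\ge\sqrt d/2$ and $\sum|\gamma_j|\ge d/2$, so that $Z\ge d^{3/2}/4$. Let $i\ge1$ minimize $|\gamma_i|$. Then $d|\gamma_i|\chi_i$ is tight. Thus for every $\kappa>0$ there is $K$ such that, with probability at least $1-\kappa$, some vertex $p$ of $P$ has $\|p\|\ge d^{5/2}/K$.

On this event, set $w=p/\|p\|$, $a=4Kd^{-5/2}\tan\rho$ and $y=z(a,w)$. Then $Ra\le CK/d^2$, so $y\in B(x,\delta)$. For all $j$,
\[
\ip{u_j}w\le Kd^{-5/2}<\cot\rho\,\tan(a/2)=\phi_a(\rho),
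\]
so $y$ is at distance more than $\rho$ from each center $z(\rho,u_j)$. By Lemma \ref{lem:caps}(b), $\eta$ has no point in $B(y,\rho)$ with conditional probability at least $e^{-2tRa}$. Therefore,
\[
1-\Q(A)\ge(1-\kappa)\exp(-CKt/d^2).
\]
This proves the second and third statements of the proposition.
\end{proof}

\subsection{Critical points that are peaks}

\begin{proof}[Proof of Proposition \ref{prop:stable} -- Part II ($t/d^2\to\infty$)]
Fix $K\ge1$, and let $\mathcal E=\{Z\le Kd^{3/2}\}$. By \eqref{eq:tails}, $\Q(\mathcal E^c)\le C/K$. It is thus enough to show that $\Q(A^c\cap\mathcal E)\to0$.

For $\alpha\in\{\delta,\delta/2,\delta/4,\dots\}$, let $\mathcal F_\alpha$ be the event that some point $z(a,w)$ with $\alpha/2<a\le\alpha$ is at distance more than $\rho$ from all centers. Then $A^c=\bigcup_\alpha\mathcal F_\alpha$.

\smallskip\noindent\underline{Two constraints on an escape direction.}
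Let $z(a,w)$ be such a point. Since $\phi_a(\rho)\le a/r$, the centers $z(\rho,u_j)$ force
\[
w\in T:=\Sp^{d-1}\cap(\alpha/r)P.
\]
Next, consider the points of $\eta$ within distance $\rho+\alpha/(16\sqrt d)$ of $x$. Their directions $u'_1,\dots,u'_H$ are independent and uniform. By Lemma \ref{lem:caps}(a), given $\rho$ their number $H$ is Poisson with mean at least $ctR\alpha$. By Lemma \ref{lem:phi}, for these points $\phi_a(\sigma)\le(\delta_0+\frac14)/\sqrt d$. Hence
\begin{equation}\label{eq:escape}
\sqrt d\,\ip{u'_j}w<\tfrac12,\qquad1\le j\le H.
\end{equation}

\smallskip\noindent\underline{A bound in terms of the width of $T$.}
We use the small-ball method \cite{Mendelson}. Condition on $\rho$, on the variables of Lemma \ref{lem:polar}, and on $H\ge1$. Let $\psi(s)=\min\{(s-\frac12)_+,1\}$. The variable $\sqrt d\ip{u_1'}w$ is symmetric, with variance $1$ and fourth moment at most $3$. By the Paley--Zygmund inequality, $\E\psi(\sqrt d\ip{u'_1}w)\ge c$.

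Under \eqref{eq:escape}, the sum $\sum_j\psi(\sqrt d\ip{u'_j}w)$ vanishes, so it deviates from its mean by at least $cH$. Apply Markov's inequality, symmetrization and the contraction principle \cite[Theorem 4.12]{LT}. The probability that this happens for some $w\in T$ is at most $CW/\sqrt H$, where
\[
W=\E\sup_{w\in T}|\ip Sw|,\qquad S=\sqrt{d/H}\,\sum_{j=1}^Hu'_j .
\]
The vector $S$ is isotropic, and $\E\ip Se^4\le3\|e\|^4$ for all $e$.

\smallskip\noindent\underline{The width of $T$.}
Set $b=KR\alpha d^2$, $X_i=bY_i/d$ and $q_i=(\alpha/r)(p_i-p_0)$. On $\mathcal E$ we have $\|q_i\|\le X_i$. By \eqref{eq:tails},
\begin{equation}\label{eq:X}
\sum_{i=1}^d\Pb(X_i>y)\le Cb/y .
\end{equation}
Since $0\in P$, each $w\in T$ can be written as $\sum c_iq_i$ with $\sum|c_i|\le2$. On $\mathcal E$, the set $T$ is therefore empty unless some $X_i\ge\frac12$. This gives $\Q(\mathcal F_\alpha\cap\mathcal E)\le Cb$.

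Next, fix $y>0$, and split $S$ into its projection on the span of $\{q_i:X_i>y\}$ and the orthogonal part. Use $\|w\|=1$ for the first part, and $w=\sum c_iq_i$ for the second. On $\mathcal E$ this gives
\[
W\le\big(\#\{i:X_i>y\}\big)^{1/2}+2\Big(3\sum_{i:\,X_i\le y}X_i^4\Big)^{1/4}.
\]
The right-hand side does not depend on $\rho$ or $H$. By \eqref{eq:X}, its expectation is at most $C(b/y)^{1/2}+C(by^3)^{1/4}$, which is $Cb^{2/5}$ for $y=b^{1/5}$.

\smallskip\noindent\underline{Summing over the scales.}
Set $\zeta=Kd^2/t\to0$, so that $tR\alpha=b/\zeta$. By Chebyshev's inequality, $H$ is less than half its mean with probability at most $C\sqrt{\zeta/b}$. Altogether,
\[
\Q(\mathcal F_\alpha\cap\mathcal E)\le C\min\Big\{b,\ \sqrt\zeta\,\big(b^{-1/2}+b^{-1/10}\big)\Big\}.
\]
The values of $b$ form a geometric sequence with ratio $\frac12$. Using the first bound for $b\le\zeta^{1/3}$ and the second otherwise, we get $\Q(A^c\cap\mathcal E)\le C\zeta^{1/3}\to0$.
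\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:center}]
The function $J$ decreases for $t>d$, so Lemma \ref{lem:palm} shows that $\tJ\in I$. On $I$ we have $(\log J)'=d/t-1=-1+o(1)$. Since $m(t_*)=1$, equation \eqref{eq:m} gives $J(t_*)=(1+o(1))/\Q_{t_*}(A)$. Therefore,
\begin{equation}\label{eq:shift}
\tJ-t_*=(1+o(1))\log\frac1{\Q_{t_*}(A)}+o(1).
\end{equation}
Next, $t_*/d^2=(1+o(1))\big(\frac12\log d+\log\frac1r\big)/d$. Comparing with \eqref{eq:v}, the three cases of the theorem give $t_*/d^2\to\infty$, $t_*=O(d^2)$ and $t_*/d^2\to0$, respectively. Proposition \ref{prop:stable} completes the proof.
\end{proof}

\section{Conclusion}\label{sec:conc}

We proved that random coverings of the sphere have Gumbel fluctuations at every rate of growth of the dimension, and we found the exact range in which the classical centering applies. Some questions remain open.
\begin{itemize}
\item When $d^2/\log(1/v)\to\infty$, we do not have an explicit formula for $t_*$ up to $o(1)$. By \eqref{eq:shift}, the missing term is governed by the probability that a typical critical point is a peak. We expect that $\tJ-t_*$ has order $d^2/\tJ$, which is $d/\log d$ for a fixed radius.
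\item When $d^2/\log(1/v)$ has a finite positive limit, it is natural to ask whether $\tJ-t_*$ converges, and to identify the limit.
\item We assumed that $r$ is bounded away from $\pi/2$. It would be interesting to locate the crossover from the Gumbel law to the Gaussian fluctuations of hemispheres.
\end{itemize}

\appendix

\section{Spherical caps}\label{app:caps}

We have $v'(\rho)=s_d\sin^{d-1}\rho$, where $s_d=\Gamma(\frac{d+1}2)/(\sqrt\pi\,\Gamma(\frac d2))\asymp\sqrt d$.

\begin{proof}[Proof of Lemma \ref{lem:caps}]
(a) For $0\le s\le\rho$ we have $\sin s\ge(s/\rho)\sin\rho$. If $\rho<\pi/2$, we also have $1\le\cos s/\cos\rho$. Inserting these into $\int_0^\rho\sin^{d-1}s\,ds$ gives the two bounds. In particular $(\log v)'\ge cd/r$ on $[r,(1+c)r]$, which bounds $r_+$.

(b) Move the center from $y'$ to $y$ along a geodesic at unit speed, with velocity $w$. The boundary point in direction $u$ has normal velocity $\ip uw$. So new area is swept at rate at most $v'(\rho)\,\E\ip uw_+\le v'(\rho)/\sqrt d\le2vR$.

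(c) Let $a=\dist(y,y')$. Any $z$ in the intersection has $\ip z{y+y'}\ge2\cos r_+$. If the intersection is nonempty, it therefore lies in a cap of radius $\rho'$ with $\cos\rho'=\cos r_+/\cos(a/2)$. By (a),
\[
\frac{v(\rho')}{v(r_+)}\le\Big(\frac{\sin\rho'}{\sin r_+}\Big)^d=\big(1-\cot^2r_+\tan^2(a/2)\big)^{d/2}\le e^{-cR^2a^2}.
\]

(d) Take a maximal $b$-separated subset. Its size is at most $v(3a/2)/v(b/2)\le(3a/b)^d$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:phi}]
The value at $\rho$ is immediate, and
\[
\phi_a'(\sigma)=\frac{\cos a-\cos\rho\cos\sigma}{\sin a\,\sin^2\sigma}.
\]
Since $a\le\delta<\rho$, the numerator is at least $\cos a\,(1-(\cos\sigma)_+)$. Hence $\phi_a'\ge\frac12\cot a$. For $\rho\le\sigma\le\pi/2$ the numerator is at most $\sin^2\sigma$, so $\phi_a'\le1/\sin a$. The claim follows since $a\le\delta\to0$.
\end{proof}

\section{The Blaschke--Petkantschin calculation}\label{app:bp}

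\begin{proof}[Proof of Lemma \ref{lem:palm}]
Apply the Mecke formula to the $(d+1)$-subsets $\{z_0,\dots,z_d\}$ of $\cP$. Then pass to their circumcenter $y$, circumradius $\rho$, and directions $u_i$. The map $(y,\rho)\mapsto(\dist(y,z_i)-\rho)_{i=0}^d$ has Jacobian $V(\mathbf u)=|\det((u_i,1)_{i=0}^d)|$, which is $d!$ times the volume of $\conv(\mathbf u)$. The remaining points must avoid $B(y,\rho)$. The intensity of critical points is therefore
\[
\frac{(nv'(\rho))^{d+1}}{(d+1)!}\,e^{-nv(\rho)}\,V(\mathbf u)\,\one\{0\in\conv(\mathbf u)\}\;d\mathrm{vol}(y)\,d\rho\;\nu^{\otimes(d+1)}(d\mathbf u),
\]
and the remaining points form a Poisson process outside $B(y,\rho)$.

If $0\in\conv(\mathbf u)$, then $V(\mathbf u)=\sum_i|\det(u_j:j\ne i)|$. By symmetry we may replace this sum with $(d+1)|\det(u_1,\dots,u_d)|$, which proves the first statement.

Flipping signs shows that the integral of \eqref{eq:dirs} is $2^{-d}\,\E|\det(u_1,\dots,u_d)|$. Comparing with a Gaussian determinant,
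\[
\E|\det(u_1,\dots,u_d)|=\frac{\Gamma(\frac d2)^d}{\sqrt\pi\,\Gamma(\frac{d+1}2)^{d-1}} .
\]
Since $\mathrm{vol}(\Sp^d)=2\pi^{(d+1)/2}/\Gamma(\frac{d+1}2)$, we obtain
\begin{equation}\label{eq:k}
k(t)=\int_r^{r_+}\frac2{d!}\Big(\frac{n\sin^{d-1}\rho}2\Big)^{d}e^{-nv(\rho)}\,nv'(\rho)\,d\rho .
\end{equation}
Substitute $s=nv(\rho)-t\in[0,\epsilon t]$. By Lemma \ref{lem:caps}(a),
\[
1\le\Big(\frac{\sin\rho}{\sin r}\Big)^{d(d-1)}\le\Big(\frac{v(\rho)}v\Big)^{d-1}\le e^{sd/t}.
\]
As $d/t\to0$ and $\epsilon t\to\infty$, we get $k(t)=(1+o(1))J(t)$. Finally, Lemma \ref{lem:caps}(a) gives $\sin^{d-1}r/v=v'(r)/(s_dv)\asymp R$, and $(t^d/d!)^{1/d}\asymp\lambda$. Hence $\log J(t)=L-t+O(\Delta)$.
\end{proof}

\end{document}
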